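\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\a{\alpha}
\def\g{\gamma}
\def\d{\delta}
\def\e{\epsilon}
\def\k{\kappa}
\def\o{\omega}
\def\s{\sigma}
\def\z{\zeta}
\def\La{\Lambda}
\def\cA{{\cal A}}
\def\cF{{\cal F}}
\def\cG{{\cal G}}
\def\cE{{\cal E}}
\def\cL{{\cal L}}
\def\cM{{\cal M}}
\def\cN{{\cal N}}
\def\cR{{\cal R}}
\def\bY{\mathbf{Y}}
\def\bL{\mathbf{L}}
\def\bn{\mathbf{n}}
\def\bP{\mathbf{\Phi}}

\begin{document}

\title{\LARGE The Heterotic Domain Wall beyond Tree Level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The three--brane vacuum of five--dimensional heterotic M--theory is obtained
in closed form for the two--derivative action with all loop and membrane
instanton corrections included. The Calabi--Yau three--fold and the flux are
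arbitrary. The essential tool is a conservation law obeyed by the $SU(2)$
connection of the hypermultiplet space along the BPS flow. It implies that the
complex structure moduli are constant and that the warp factor is determined
directly by the contact potential. The loop correction changes the space--time
metric, so the classical wall is not exact. However, loops and membrane
instantons together can lower the bound on Newton's constant by at most a
factor $5/8$. In the bulk, the new solution is unchanged by the supersymmetric
completion of the $\cA\wedge R\wedge R$ term. For arbitrary off--shell
higher--derivative couplings of vector and linear multiplets, we show that the
bulk wall extends to all orders and is governed by the same harmonic functions.
\end{abstract}

\section{Introduction}

At strong coupling, the $E_8\times E_8$ heterotic string is described by
M--theory on $S^1/Z_2$~\cite{hw}, and its Calabi--Yau vacua are deformed by a
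four--form flux~\cite{w}. Lukas, Ovrut, Stelle and Waldram~\cite{losw1} showed
that this flux gauges the five--dimensional effective supergravity, whose
vacuum is then a pair of parallel three--branes. Their solution is exact for
the classical action of the universal fields. It was later extended to all
K\"ahler moduli~\cite{losw2,bg} and to bulk five--branes~\cite{five}, and was
related to a non--linear background in eleven dimensions~\cite{ck}.
Ref.~\cite{losw1} ends by asking whether the wall is exact in the full theory.
It was suggested there, following~\cite{strom}, that loops only shift the
volume modulus, and the effect of higher derivatives was left open.

Much more is now known about the action. The loop correction to the
hypermultiplet metric is not a field redefinition~\cite{amtv,rsv}, and the
membrane instantons of~\cite{bbs} have been summed by twistor
methods~\cite{apsv,ab}. Less is known about the wall. The leading $R^4$
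corrections to heterotic M--theory were studied in~\cite{av}. Flows on toric
one--hypermultiplet spaces were analyzed in~\cite{al}, and the problem of
finding walls in an instanton--corrected potential was raised in~\cite{ketov}.
The closest work is that of Cveti\v c and Wiesner~\cite{cw}. They inserted
five--brane instanton corrections to the universal hypermultiplet into the flow
equations and argued that these regulate the warp factor. To our knowledge, the
flow has not been integrated for the membrane--corrected geometry, and no
all--order result on higher derivatives has been given for this wall.

In this paper, we integrate the flow for arbitrary Hodge numbers, keeping the
loop term and membranes of all charges, mutually local or not. This is possible
although the metric itself is not known explicitly. Let $a$ be the warp factor
and $V$ the corrected volume modulus. The twistor construction gives $V$ as a
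function of a coordinate $\cR$, the complex structure moduli $z^a$ and the
axions. We shall find that the $z^a$ are constant and that
\be
 V/\cR=\lambda\,a^3 \label{main}
\ee
for a constant $\lambda$. Classically $V\propto\cR^2$, and one recovers the
relation $V\propto a^6$ of~\cite{losw1}. From eq.~\eqref{main} we derive bounds
on the orbifold length and on Newton's constant which hold with all these
corrections included.

We then turn to higher derivatives. The curvature--squared invariant which
accompanies the gravitational Chern--Simons term leaves our solution unchanged.
General couplings may change its profile. When the theory is formulated off
shell with vector and linear multiplets, we prove that they cannot obstruct the
wall, break its supersymmetry or modify its harmonic functions. These
higher--derivative results concern the bulk equations only.

Our conventions are as follows. Indices $\a,\beta,\dots$ label five dimensions
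and $\mu,\nu,\dots$ the four directions along the wall. The signature is mostly
plus, and spheres have positive curvature. The orbifold coordinate is
$y\in[-\pi\rho,\pi\rho]$, with fixed planes at $y=0,\pi\rho$, and $\g_5$ is the
Dirac matrix in this direction. For the Calabi--Yau space $X$ we use
$i,j=1,\dots,h^{1,1}$, $a=1,\dots,h^{2,1}$ and $\La,\Sigma=0,\dots,h^{2,1}$.
Its intersection numbers define $\cN(b)=\frac16d_{ijk}b^ib^jb^k$, and
$\cN_i$, $\cN_{ij}$ denote the derivatives of this cubic.

\section{Loops, membranes and the hypermultiplet geometry}

We begin by collecting the results of~\cite{apsv} that will be needed, in the
form given in section~2 of ref.~\cite{ab}. They were derived for the type IIA
string on $X$, which has the same hypermultiplet space $\cM_Q$ as M--theory on
$X$.

The space $\cM_Q$ is quaternionic--K\"ahler, of dimension $4n$ with
$n=h^{2,1}+1$. Its metric $g$, almost complex structures $J_x$ and $SU(2)$
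connection $p_x$ satisfy $J_1J_2=J_3$, $\nabla J_x=-\e_{xyz}\,p_yJ_z$ and
\be
 dp_x+\tfrac12\e_{xyz}\,p_y\wedge p_z=\o_x\;,\qquad
 \o_x=g(J_x\,\cdot\,,\,\cdot\,)\;. \label{struct}
\ee
This is the normalization required by supergravity. At tree level it gives the
kinetic term $dV^2/2V^2$ of ref.~\cite{losw1}. We write $\theta=p_1-ip_2$ and
$\o=\o_1-i\o_2$, so that
\be
 d\theta=\o+ip_3\wedge\theta\;. \label{dtheta}
\ee
With respect to $J_3$, the form $\o$ is of type $(0,2)$ and of maximal rank.

The coordinates on $\cM_Q$ are $z^a$, the periods $\z^\La,\tilde\z_\La$ of the
three--form on $X$, the dual $\s$ of the five--dimensional three--form, and
$\cR>0$. Let $F$ be the prepotential for the complex structure, with
derivatives $F_\La$ and $F_{\La\Sigma}$ evaluated at $z^\La=(1,z^a)$, and set
$K=-2\,{\rm Im}(\bar z^\La F_\La)$. To a membrane of charge
$\g=(p^\La,q_\La)$ one associates $Z_\g=q_\La z^\La-p^\La F_\La$, a BPS index
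$\Omega_\g=\Omega_{-\g}$, a sign $\varsigma_\g=\varsigma_{-\g}$ and the ray
$\ell_\g=\{t: Z_\g/t\in i\mathbb{R}^-\}$. The instantons are encoded in the
integral equations
\be
 \Xi_\g(t)=q_\La\z^\La-p^\La\tilde\z_\La+\cR\Big(\frac{Z_\g}{t}-t\bar Z_\g\Big)
 +\frac{1}{8\pi^2}\sum_{\g'}\Omega_{\g'}\langle\g,\g'\rangle
 \int_{\ell_{\g'}}\frac{dt'}{t'}\,\frac{t+t'}{t-t'}\,l_{\g'}(t')\;, \label{tba}
\ee
which first appeared in gauge theory~\cite{gmn}. Here
$l_\g=\ln(1-\varsigma_\g e^{-2\pi i\Xi_\g})$ and
$\langle\g,\g'\rangle=q_\La p'^\La-q'_\La p^\La$. The corrected volume modulus
is the contact potential
\be
 V=\frac{K\cR^2}{4}-c-\frac{i\cR}{32\pi^2}\sum_\g\Omega_\g\int_{\ell_\g}
 \frac{dt}{t}\Big(\frac{Z_\g}{t}-t\bar Z_\g\Big)l_\g(t)\;,\qquad
 c=-\frac{\chi_X}{192\pi}\;, \label{V}
\ee
where $\chi_X$ is the Euler number. The three terms are the classical, loop and
membrane contributions. For a compact $X$ the sum over charges is expected to
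be only asymptotic~\cite{pv}. We work wherever these formulae, if necessary
with a truncated spectrum, define a smooth metric with $V>0$. The identities
derived below also hold order by order in the instanton expansion.

The connection is read off from the contact form on twistor space,
\be
 d\Upsilon+\tfrac12\big(\xi^\La d\tilde\xi_\La-\tilde\xi_\La d\xi^\La\big)
 =\frac{4V}{it}\big(dt-\tfrac12\theta-ip_3t-\tfrac12\bar\theta\,t^2\big)\;.
 \label{contact}
\ee
As $t\to0$, the Darboux coordinates given in~\cite{ab} behave as
\be
\begin{gathered}
 \xi^\La=\frac{\cR z^\La}{t}+\xi_0^\La+O(t)\;,\qquad
 \tilde\xi_\La=\frac{\cR F_\La}{t}+\tilde\xi_{0\La}+O(t)\;,\\
 \Upsilon=\frac{\cR}{2t}\big(z^\La\tilde\xi_{0\La}-F_\La\xi_0^\La\big)
 +4ic\ln t-\frac{\s}{2}+O(1)\;,
\end{gathered}
\ee
where $\s$ occurs only in the place shown, and
\be
 (\xi_0^\La,\tilde\xi_{0\La})=(\z^\La,\tilde\z_\La)
 -\frac{1}{8\pi^2}\sum_\g\Omega_\g\,(p^\La,q_\La)\int_{\ell_\g}\frac{dt}{t}\,l_\g(t)\;.
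\ee
Consider eq.~\eqref{contact} at fixed $t$. The double pole on the left cancels
by the homogeneity of $F$. In the simple pole, the terms with $d(\cR z^\La)$
and $d(\cR F_\La)$ cancel, leaving
$\cR(z^\La d\tilde\xi_{0\La}-F_\La d\xi_0^\La)$. Since
$z^\La F_{\La\Sigma}=F_\Sigma$ and $z^\La dF_{\La\Sigma}=0$, we obtain
\be
 \theta=-\frac{i\cR}{2V}\,\vartheta\;,\qquad
 \vartheta=dw_0+z^adw_a\;,\qquad
 w_\La=\tilde\xi_{0\La}-F_{\La\Sigma}\,\xi_0^\Sigma\;. \label{theta}
\ee
Contracting eq.~\eqref{contact} with the Killing vector $k=\partial_\s$ gives
\be
 \theta(k)=0\;,\qquad p_3(k)=\frac{1}{8V}\equiv\mu\;. \label{mu}
\ee
The connection was computed in~\cite{ab} on the way to the metric for mutually
local charges. The short calculation above does not require that restriction,
and we shall never need the metric itself.

The orbifold acts on $\cM_Q$ by reversing the signs of $\z^\La$ and
$\tilde\z_\La$. In eq.~\eqref{tba} this amounts to
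$\Xi_\g(t)\to\Xi_{-\g}(-t)$. Hence $V$ is even and $w_\La$ is odd. In
particular, $w_\La=0$ when $\z=\tilde\z=0$.

\section{The corrected five--dimensional action}

The remaining bulk scalars are the K\"ahler moduli $b^i$, with $\cN(b)=1$.
Their metric $G_{ij}=\frac12(\cN_i\cN_j-\cN_{ij})$ receives no corrections,
because the volume belongs to a hypermultiplet. The flux has components $\a_i$
and gauges the isometry $k$ by the combination $\a_i\cA^i$ of vector
fields~\cite{losw1,losw2}. Gauge invariance requires $k$ to be an exact
isometry, and the flux indeed excludes the five--brane instantons which would
break it~\cite{kpt,az}. The $\a_i$ are odd, piecewise constant functions of
$y$. They jump at the orbifold planes and at any five--branes, and we denote
all of these hypersurfaces by $M_4^{(m)}$.

Since the $p_x$ are independent of $\s$, contracting eq.~\eqref{struct} with
$k$ and using eq.~\eqref{mu} yields
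\be
 \iota_k\o_3=-d\mu\;,\qquad \iota_k\o=-i\mu\,\theta\;. \label{moment}
\ee
Thus $(0,0,\mu)$ is the moment map of $k$. Supersymmetry now determines the
two--derivative bulk action~\cite{cd,cdkv} and the brane
tensions~\cite{bkv}. Let $\phi$ stand for all the scalars, and take norms and
gradients in the metric $G\oplus g$. The terms without vector fields are
\be
 S_5=\frac{1}{2\k_5^2}\int_{M_5}\sqrt{-g}\,\big[R-|\partial\phi|^2-U\big]
 +\frac{3}{\k_5^2}\sum_m\int_{M_4^{(m)}}\sqrt{-g}\;\Delta_mW\;, \label{S5}
\ee
where
\be
 W=\frac{\a_ib^i}{6V}\;,\qquad U=9|\nabla W|^2-12W^2\;,
\ee
and $\Delta_mW$ is the jump of $W$ across $M_4^{(m)}$. A constant has been
absorbed into the $\a_i$. At tree level, for $\cN=(b^1)^3$ and $\a_1=\sqrt2\,\a$,
this reproduces the potential $\a^2/3V^2$ and the boundary terms
of~\cite{losw1}. As in that reference, we set the boundary matter fields to
zero and include no gaugino condensates or open membranes.

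Take the metric $ds_5^2=a(r)^2\eta_{\mu\nu}dx^\mu dx^\nu+dr^2$ with
$\phi=\phi(r)$ and vanishing vector fields. With $A=\ln a$ and a dot for
$d/dr$, the Einstein and scalar equations are
\be
\begin{gathered}
 12\dot A^2=|\dot\phi|^2-U\;,\qquad
 \ddot A=-\tfrac13|\dot\phi|^2+\sum_m\Delta_mW\,\d(r-r_m)\;,\\
 \nabla_r\dot\phi+4\dot A\dot\phi=\tfrac12\nabla U
 -3\sum_m\nabla(\Delta_mW)\,\d(r-r_m)\;.
\end{gathered}
\ee
Differentiating once shows that all of them, including the delta functions, are
satisfied by continuous solutions of
\be
 \dot A=W\;,\qquad\dot\phi=-3\nabla W\;. \label{flow}
\ee
The vector equations require $\dot\phi$ to be orthogonal to $k$, which holds
because $W$ does not depend on $\s$. Eqs.~\eqref{flow} are also the conditions
for preserving four supercharges, provided that the direction of the moment map
is covariantly constant along the flow~\cite{cdkv}. In our frame this proviso
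reads $\theta(\dot\phi)=0$, and it will be verified shortly.

\section{The exact domain--wall solution}

We first deal with the K\"ahler moduli, for which the method
of~\cite{losw2,bg} goes through unchanged. From $G_{ij}b^j=\frac12\cN_i$, the
flow on the surface $\cN(b)=1$ is
\be
 \dot b^i=-\frac{1}{2V}\Big(G^{ij}\a_j-\frac23\,b^i\,\a_jb^j\Big)\;.
\ee
It follows that $\dot\cN_i=-2G_{ij}\dot b^j=\a_i/V-2W\cN_i$, and hence
\be
 \frac{d}{dr}\big(a^2\cN_i(b)\big)=\frac{a^2\a_i}{V}\;. \label{vec}
\ee
Conversely, eq.~\eqref{vec} implies the flow of both $a$ and $b^i$, since its
contraction with $b^i$ is $\dot A=W$. We choose the orbifold coordinate so that
$dy=a^2dr/V$ and define $f^i=ab^i$. Then eq.~\eqref{vec} states that
$\cN_i(f)$ is piecewise linear in $y$.

The new problem is the hypermultiplet flow. These scalars move with velocity
$-(3W/\mu)\,v$, where $v=\nabla\mu$. The first of eqs.~\eqref{moment} gives
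$v=-J_3k$, a known property of such flows~\cite{bc}. As $\o$ is of type
$(0,2)$, we have $\iota_{J_3k}\,\o=-i\,\iota_k\o$, and the second of
eqs.~\eqref{moment} becomes
\be
 \iota_v\o=\mu\,\theta\;.
\ee
One more contraction with $v$ shows that $\theta(v)=0$, which is the proviso
mentioned above. Using eq.~\eqref{dtheta}, the Lie derivative of $\theta$ is
then
\be
 \cL_v\theta=\iota_vd\theta=\big(\mu+ip_3(v)\big)\,\theta\;. \label{lie}
\ee
Since $\dot A=W$, this means that the one--form $a^3\theta$ is carried into
itself by the flow, up to a phase. This conservation law holds for any
quaternionic--K\"ahler space with a single gauged isometry.

Let us apply it to the connection~\eqref{theta}. Note first that
\be
 dw_0\wedge\prod_a\big(dz^a\wedge dw_a\big)\;\propto\;
 \vartheta\wedge(d\vartheta)^{n-1}\;\propto\;\theta\wedge\o^{n-1}
 \;\propto\;\iota_k\o^n\;,
\ee
with non--vanishing factors of proportionality. The last form is non--zero and
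of type $(0,2n-1)$. Therefore the $2n-1$ forms $dz^a$, $dw_\La$ are linearly
independent and of type $(0,1)$. Now eq.~\eqref{lie} implies that
$\iota_vd\vartheta$ is a multiple of $\vartheta$, so that
\be
 v(z^a)\,dw_a-v(w_a)\,dz^a=u\,(dw_0+z^adw_a)
\ee
for some function $u$. The coefficient of $dw_0$ gives $u=0$. The other
coefficients give $v(z^a)=v(w_a)=0$, and then $\vartheta(v)=0$ gives
$v(w_0)=0$. In particular $\cL_v\vartheta=0$, and the real and imaginary parts
of eq.~\eqref{lie} reduce to
\be
 v\big(\ln(\cR/V)\big)=\mu\;,\qquad p_3(v)=0\;. \label{vR}
\ee
Multiplying the first equation by $-3W/\mu$, we see that $a^3\cR/V$ is constant
along the flow.

We have thus arrived at the general solution of eqs.~\eqref{flow},
\begin{subequations}\label{sol}
\begin{align}
 ds_5^2&=\cN(f)^{2/3}\,\eta_{\mu\nu}dx^\mu dx^\nu+V^2\cN(f)^{-4/3}\,dy^2\;,\\
 b^i&=\cN(f)^{-1/3}f^i\;,\qquad \tfrac12d_{ijk}f^jf^k=H_i(y)\;,\qquad
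 \partial_yH_i=\a_i(y)\;,\\
 V/\cR&=\lambda\,\cN(f)\;,\qquad z^a={\rm const}\;,\qquad w_\La={\rm const}\;,
 \label{solc}
\end{align}
\end{subequations}
where $V$ is given by eq.~\eqref{V} and $\lambda>0$ is a constant. The axion
$\s$, on which nothing else depends, follows from $p_3(\dot\phi)=0$ by one
integration.

These relations are also sufficient. Since $dz^a$ and $dw_\La$ are independent
forms of pure type, the level sets of $(z^a,w_\La)$ are two--dimensional, with
tangent planes spanned by $k$ and $v$. By eq.~\eqref{vR}, $\s$ and $V/\cR$ are
local coordinates on each of them. Hence eq.~\eqref{solc} and the condition on
$\s$ force the velocity to be $-(3W/\mu)v$. Likewise, the $H_i$ determine the
$f^i$ by continuity as long as these stay in the K\"ahler cone, where
$\cN_{ij}$ is invertible by the Hodge index theorem. All three $p_x$ vanish
along the flow, so the Killing spinors are simply $\e=a^{1/2}\e_0$, with $\e_0$
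constant and $\g_5\e_0=\tau_3\e_0$.

On the orbifold we require the odd fields $\z$ and $\tilde\z$ to vanish at the
fixed planes. This selects the level set $\z=\tilde\z=0$, $z^a={\rm const}$, so
they vanish everywhere. What remains of eq.~\eqref{solc} is one equation for
one unknown, $\cR$. Without five--branes, $H_i=\a_i(0^+)|y|+H_i(0)$, and the
solution describes two parallel three--branes.

It is instructive to switch on the corrections one at a time. At tree level,
eq.~\eqref{solc} gives
\be
 V=V_0\equiv\frac{4\lambda^2}{K}\,\cN(f)^2\;.
\ee
For $\cN=(b^1)^3$ and $H_1=3H$ we find $a=H^{1/2}$, $V=b_0H^3$ and
$\sqrt{g_{yy}}=b_0H^2$, with $b_0=4\lambda^2/K$. This is the solution
of~\cite{losw1}. Including the loop term, we have $V^2/(V+c)=V_0$, and so
\be
 V=\tfrac12\Big(V_0+\sqrt{V_0^2+4cV_0}\Big)\;. \label{loop}
\ee
For $\chi_X>0$ this solution stops at $V=2|c|$, where the perturbative metric
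on $\cM_Q$ has a curvature singularity~\cite{ab}. Finally, when the charges
are mutually local, the integral in eq.~\eqref{tba} is absent. Expanding the
logarithm in eq.~\eqref{V} then leads to
\be
 \frac{K\cR}{4}-\frac{c}{\cR}+\frac{1}{8\pi^2}\sum_\g\Omega_\g|Z_\g|
 \sum_{j\ge1}\frac{\varsigma_\g^j}{j}\,K_1\big(4\pi j\cR|Z_\g|\big)
 =\lambda\,\cN(f)\;,
\ee
where $K_1$ is the modified Bessel function. For general charges, this is
eq.~\eqref{solc} to first order in the $\Omega_\g$. Although the instanton
actions depend on the complex structure, they do not cause it to vary across
the orbifold.

Do these corrections change the geometry of space--time? At $\z=\tilde\z=0$ we
have $|v|^2=v(\mu)=-\mu\,v(\ln V)$, and eq.~\eqref{vR} gives
\be
 \frac{|v|^2}{\mu^2}=\frac{\partial_\cR\ln V}{\partial_\cR\ln(V/\cR)}
 =1+\frac{V}{\cR^2\,\partial_\cR(V/\cR)}\;. \label{norm}
\ee
For $h^{1,1}=1$ one has $\ddot A=-3W^2|v|^2/\mu^2$ in the bulk. The
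perturbative solution~\eqref{loop} therefore satisfies
\be
 -\frac{\ddot A}{\dot A^2}=6\,\frac{V+c}{V+2c}\;.
\ee
The left--hand side depends on the space--time metric alone and equals $6$ for
the classical wall. Consequently, when $\chi_X\ne0$, no redefinition of the
scalars can restore the classical solution.

Eq.~\eqref{norm} also limits the size of the corrections. By eq.~\eqref{vR},
$\partial_\cR(V/\cR)$ cannot vanish where the metric is smooth. It is positive
at large $\cR$, and hence throughout the regular range connected to large
volume. There we have $|v|^2>\mu^2$. For any $h^{1,1}$ it follows that
$\ddot A=-3|\nabla W|^2\le-3\dot A^2$, which says that $a^3$ is a concave
function of proper distance. Bulk five--branes have positive tension, that is
$\Delta_mW<0$, and preserve this property. Suppose that $a=1$ and $W=W_0<0$
next to the observable plane $r=0$. Then $a^3\le1-3|W_0|r$. The proper length
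$r_{\rm orb}$ of the interval and the four--dimensional Newton constant obey
\be
 r_{\rm orb}<\frac{1}{3|W_0|}\;,\qquad
 \frac{1}{\k_4^2}=\frac{2}{\k_5^2}\int_0^{r_{\rm orb}}a^2dr
 <\frac{2}{5\k_5^2|W_0|}\;. \label{bound}
\ee
Classically $|v|^2=2\mu^2$. The same argument, applied to $a^6$, then gives
$\k_4^2>4\k_5^2|W_0|$, which is the non--linear form of Witten's lower
bound~\cite{w}. At a given tension of the observable plane, loops and membranes
can thus reduce this bound by at most a factor $5/8$. In particular, they
cannot turn the end of the wall into an infinitely long throat. A continuation
to arbitrarily large orbifolds, as proposed in~\cite{cw}, has to involve
effects outside the action~\eqref{S5} or outside its regular range.

\section{Higher--derivative corrections}

To discuss higher derivatives in the bulk, we use the superconformal
formulation~\cite{weyl,matter}. Gravity is described there by the Weyl
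multiplet. It contains the vielbein, an $SU(2)$ gauge field $\mathbf{V}_\a$,
auxiliary bosons $T_{\a\beta}$ and $D$, the gravitino and an auxiliary fermion
$\chi$. The dilatation gauge field drops out of every invariant action.

On our solution, this multiplet is trivial. The metric is
$a^2(\eta_{\mu\nu}dx^\mu dx^\nu+ds^2)$ with $ds=dr/a$, and a Weyl
transformation makes it flat. Poincar\'e invariance along the wall implies
$T_{\a\beta}=0$ and allows only a component $\mathbf{V}_5(s)$, which can be
gauged away. In the two--derivative theory, $\chi$ is eliminated in favour of
the other fermions, whose variations vanish. Thus $\d\chi=0$, and since
$\d\chi$ has been reduced to $\frac14D\e$, we find $D=0$. In this flat frame,
which is also natural in superfield treatments~\cite{pst}, the Killing spinors
are constant.

M--theory on $X$ contains the term $c_{2i}\,\cA^i\wedge{\rm tr}R\wedge R$,
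where $c_{2i}$ is the second Chern class. Its supersymmetric completion was
constructed in~\cite{hot} from the Weyl and vector multiplets. Each of its
bosonic terms is at least quadratic in the Weyl tensor, the curvature of
$\mathbf{V}_\a$, $T_{\a\beta}$, $D$ and their derivatives. Its first variation
therefore vanishes on the wall. Hence the solution~\eqref{sol}, with all its
instanton corrections, remains exact in the bulk when this invariant is added.

For general couplings we need an off--shell description of all the matter
fields. The vector multiplets have bosonic components $(M^i,\cA^i_\a,\bY^i)$.
The hypermultiplets are replaced by $n+1$ linear multiplets
$(\bL^I,E^I_\a,N^I)$, with $I=(\flat,\La)$, where $E^I$ is the dual field
strength of a three--form and $E^\flat$ is dual to $\s$. This is possible for
the perturbative metric~\cite{rvv,rsv}, and also with mutually local
instantons~\cite{apsv}. Boldface letters are $SU(2)$ triplets, which we regard
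as imaginary quaternions acting on $\e$. In the flat frame, the fermions of the
two kinds of multiplet transform as~\cite{matter,oz}
\be
 \d\Psi=-\Big(\frac14\g^{\a\beta}\cF_{\a\beta}+\frac i2\g^\a\partial_\a M+\bY\Big)\e\;,
 \qquad
 \d\varphi=\frac12\Big(N-i\g^\a E_\a-i\g^\a\partial_\a\bL\Big)\e\;, \label{susy}
\ee
and there is an invariant pairing with bosonic part
\be
 2\,\bY\cdot\bL+MN+\cA_\a E^\a\;. \label{pair}
\ee
The gauging consists of this pairing between $\a_i(M^i,\cA^i,\bY^i)$ and the
multiplet $\bL^\flat$. Up to non--zero numerical coefficients, the only other
bosonic terms of the two--derivative action $S_0$ which contain $\bY$, $N$ or
$D$ are~\cite{oz}
\be
 \cN_{ij}(M)\,\bY^i\cdot\bY^j\;,\qquad \cG_{IJ}N^IN^J\;,\qquad
 D\,\big(\cN(M)-\cG_{IJ}\,\bL^I\cdot\bL^J\big)\;, \label{aux}
\ee
where $\cG_{IJ}(\bL)$ is the invertible kinetic matrix of the linear
multiplets.

We now consider an action
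\be
 S=S_0+\sum_{m\ge1}\ell_P^m\,S_m\;, \label{Sfull}
\ee
with $\ell_P$ the Planck length. Each $S_m$ is an arbitrary local
superconformal invariant of these multiplets, with a covariant Lagrangian in
which the vectors and three--forms appear only through their field strengths.
The invariant of~\cite{hot} may be added as well, since it has no effect. Our
claim is the following. \emph{On any compact interval in the bulk, each BPS
wall of $S_0$ extends to a formal power series in $\ell_P$ which solves all the
field equations of $S$. It preserves four supercharges and has the same number
of integration constants. Its complex structure moduli are constant, and its
K\"ahler moduli obey a local equation whose right--hand side is the linear
function $H_i$.} The proof uses Killing spinor identities~\cite{ko}, which are
known to apply off shell~\cite{ksi}.

We first construct a family of supersymmetric configurations, without imposing
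any field equations. Let the matter fields depend on $s$ only, with $E_\mu=0$.
For a later purpose we allow constant magnetic fields $\cF^i_{12}=B^i$, the
other components of $\cF^i$ being zero. The wall itself has $B^i=0$. Choose a
unit imaginary quaternion $\bn$ and impose $i\g_5\e=\bn\e$. If $B^i\neq0$,
impose also $\g_{12}\e=\bn\e$. Write $\bL=\Gamma\bn+\bP$ with $\bP$ orthogonal
to $\bn$. A non--zero quaternion is invertible, so the variations~\eqref{susy}
vanish precisely when
\be
 \bY=-\tfrac12(M'+B)\,\bn\;,\qquad N=-\Gamma'\;,\qquad\bP'=0\;,\qquad E_5=0\;,
 \label{bps}
\ee
where a prime denotes $d/ds$. The functions $M^i(s)$ and $\Gamma^I(s)$ are
arbitrary.

The field equations obey the same relations. Write the variation of an
invariant action with respect to the matter fields in the form of the
pairing~\eqref{pair}. The vector multiplet variations are then paired with
quantities $(\hat\bL_i,\hat E_i,\hat N_i)$, and the linear multiplet variations
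with quantities $(\hat M_I,\hat\cF_I,\hat\bY_I)$, where the closed two--form
$\hat\cF_I$ is the three--form equation. The Weyl multiplet transforms into
itself, and the matter fields transform linearly. Invariance of the action and
of the pairing therefore implies that the hatted quantities transform as linear
and vector multiplets, respectively. Their fermions are odd in the elementary
fermions, so their variations vanish on the family~\eqref{bps}. By symmetry,
$\hat E_i$ can only point along $s$. Whenever $\hat\cF_I=0$, we conclude that
\be
 \hat\bY_I=-\tfrac12\hat M_I'\,\bn\;,\qquad\hat N_i=-\hat\Gamma_i'\;,\qquad
 \hat\bP_i'=0\;,\qquad\hat E_{i5}=0\;. \label{hat}
\ee
For $B^i=0$, the condition $\hat\cF_I=0$ follows from Poincar\'e invariance.
For $S_m$ with $m\geq1$ it holds for any $B^i$. Indeed, $\hat\cF_I$ is then the
curl of the gauge invariant one--form $\d S_m/\d E^I$, which points along $s$
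and depends only on $s$.

Next we determine the contribution of $S_m$ to $\hat\bL_i$. Vary $M^i$ and
$\Gamma^I$ with compact support in $s$, staying in the family~\eqref{bps} at
fixed $B^i$ and $\bP^I$. By eq.~\eqref{hat},
\be
 \d S_m=-\int\big(\d M^i\,\hat\Gamma_i+\hat M_I\,\d\Gamma^I\big)'=0\;.
\ee
Restricted to the family, the Lagrangian of $S_m$ thus has identically
vanishing Euler--Lagrange equations, for every value of $B^i$. The same must be
true of its derivative with respect to $B^i$ at $B^i=0$. The explicit
dependence on $\cF^i_{12}$ does not contribute to this derivative, because a
rotation by $\pi$ in the $2$--$3$ plane reverses $\cF^i_{12}$ and fixes the
other fields. The dependence through $\bY^i$ contributes $-\hat\Gamma_i$, up to
a total derivative. A function with vanishing Euler--Lagrange equations is,
locally in field space, a total derivative plus a constant. Hence at $B^i=0$
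\be
 \hat\Gamma_i^{(m)}=\big(h_i^{(m)}\big)'+g_i^{(m)}(\bP)\;, \label{null}
\ee
where $h_i^{(m)}$ depends on $M$, $\Gamma$, finitely many of their derivatives,
and $\bP$. Moreover, $\hat\bP_i^{(m)}$ is independent of $s$ for all functions
$M(s)$ and $\Gamma(s)$, so it too depends on $\bP$ alone.

Both of these functions of $\bP$ vanish. To see this, evaluate
$\hat\bL_i^{(m)}$ for constant $M^i$ and $\bL^I$. We have just shown that it is
independent of the $M^i$ and of the components of the $\bL^I$ along $\bn$. But
constant fields belong to the family~\eqref{bps} for every $\bn$, so all
derivatives of $\hat\bL_i^{(m)}(M,\bL)$ vanish. A constant triplet which is
covariant under $SU(2)$ is zero. Therefore $g_i^{(m)}=0$ and
$\hat\bP_i^{(m)}=0$.

We can now write down the matter equations of the full action, at $B^i=0$. By
eq.~\eqref{hat}, they reduce to $\hat\bP_i=0$, $\hat\Gamma_i=0$ and
$\hat M_I=0$. The first is uncorrected and reads $\a_i\bP^\flat=0$, so we set
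$\bP^\flat=0$. With suitable normalizations of $\bL^\flat$ and $h_i^{(m)}$, the
other two are
\be
 \Big(\cN_i(M)+\sum_m\ell_P^mh_i^{(m)}\Big)'=\a_i\Gamma^\flat\;,\qquad
 \cG_{IJ}\,\Gamma^{J\prime}=c_1\,\d_I^\flat\,\a_iM^i+O(\ell_P)\;, \label{ode}
\ee
where $c_1$ is a numerical constant.

There remain the equations of the Weyl multiplet, which we denote by $\cE$ with
the corresponding subscript. Poincar\'e invariance gives $\cE_T=0$ and leaves
only the component of $\cE_{\mathbf V}$ along $s$. Suppose that the matter
equations hold, and expand the identity $\d_\e S=0$ to first order in a
fluctuation of $\chi$. The relevant transformations
are~\cite{weyl} $\d D=\bar\e\g^\a\partial_\a\chi$ and $\d\mathbf{V}_\a$, which
is a multiple of the triplet part of $\bar\e\g_\a\chi$. We obtain
\be
 \big(\cE_D'+c_2\,\cE_{\mathbf V}\big)\,\e=0
\ee
with a real constant $c_2\ne0$. The first term is a real quaternion and the
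second an imaginary one, so both vanish. It is therefore enough to impose
$\cE_D=0$ at a single point $s_0$. Once this is done, a fluctuation of the
gravitino gives $(\cE_e)^\a{}_\beta\,\g^\beta\e=0$. Since $\cE_e$ is diagonal,
it vanishes as well.

The existence of the wall now follows by iteration. The matrices $\cN_{ij}$ and
$\cG_{IJ}$ are invertible. At each order in $\ell_P$, eqs.~\eqref{ode} are
therefore a regular linear first--order system for the corrections to $M^i$ and
$\Gamma^I$, with a source known from lower orders. They can be solved for any
initial values at $s_0$. By eq.~\eqref{aux}, the one remaining condition is
$\cN(M)=\cG_{IJ}\bL^I\cdot\bL^J+O(\ell_P)$ at $s_0$. As $\cN$ is homogeneous
and non--zero, this fixes the overall scale of $M^i(s_0)$ uniquely at each
order. The other initial values and the constants $\bP^\La$ stay free, exactly
as for $S_0$. For $\bP^\flat=0$, the $\bP^\La$, regarded as complex numbers,
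are the homogeneous coordinates for the complex structure~\cite{rvv}, which is
thus constant. Finally, setting $dy=\Gamma^\flat ds$, the first of
eqs.~\eqref{ode} integrates to
\be
 \tfrac12d_{ijk}M^jM^k+\sum_m\ell_P^m\,h_i^{(m)}=H_i(y)\;,\qquad
 \partial_yH_i=\a_i\;.
\ee
This proves the claim. At lowest order $M^i=f^i$, $\Gamma^\flat=a^3/V$ and
$\bP^\La\propto\Gamma^\flat\cR z^\La$. The constancy of the $\bP^\La$ then
reproduces eq.~\eqref{main}, which provides an independent check on section~4.

Let us finally state how far these results answer the question posed
in~\cite{losw1}. The classical wall is not exact. For the two--derivative
theory with loops and membrane instantons it is replaced by eq.~\eqref{sol},
which satisfies the bulk and boundary equations. For the
actions~\eqref{Sfull}, the existence of the bulk wall, its supersymmetry and
its harmonic functions are protected to all orders. The profiles of individual
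fields need not be protected, and the changes in them need not be smaller than
the loop and instanton terms. We have not addressed the convergence of the
series, general higher--derivative couplings in the presence of mutually
non--local instantons, or higher--derivative terms in the boundary actions. The
last of these would be needed to extend the all--order result to the junction
conditions at the orbifold planes.

\end{document}
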